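# Validity and Breakdown of the Boltzmann-Fokker-Planck Equations for Behavioral Changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helbing obtained his Boltzmann-Fokker-Planck equations from Boltzmann-like equations by a formal Kramers-Moyal truncation. We determine when this step is justified for behavioral changes of short range $r$.

The truncation is accurate to order $r^2$ if an explicit family of matrices is stable. If one of these matrices is unstable, it produces errors of order one for generic smooth data, within a time of order $r^2\log(1/r)$. For spontaneous and imitative changes with Helbing's exponential kernel, the dividing line is an imitation share of $108/125$. For pure imitation the truncation generically fails, whatever the kernel.

We also give corrected equations, with a local social force, that need no condition on the rates. They approximate the Boltzmann-like equations with the optimal error $O(r^2)$ in every Sobolev norm, as long as their solution stays smooth and positive. This holds in any dimension and for any number of subpopulations, without detailed balance or smallness, and even when the diffusion degenerates.

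## 1 Introduction

Master equations with small jumps are commonly replaced by Fokker-Planck equations. Helbing [1] applied this idea to Boltzmann-like equations for spontaneous, imitative and avoidance processes. He interpreted the drift of the resulting *Boltzmann-Fokker-Planck equations* as a *social force*. The derivation is a second order Taylor approximation without an error estimate.

For linear master equations, Pawula [2] showed that no truncation beyond second order is consistent. For kinetic opinion models, Toscani [3] justified a Fokker-Planck limit in which the changes of opinion are small, but the partners may be far apart. Imitation is different, because the partner sits at the end point of the jump. The rates then vary on the scale of the jump itself.

The closest rigorous results concern jump approximations of the Shigesada-Kawasaki-Teramoto system [4], which corresponds to avoidance:

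- Galiano and Velasco [5] proved convergence for two species.
- Daus, Desvillettes and Dietert [6] treated a lattice model under detailed balance.
- Bansaye, Moussa and Muñoz-Hernández [7] obtained rates for two species in one dimension, under a smallness condition.
- Hirvonen, Jüngel and Pollino [8] proved well-posedness of multi-species jump models with symmetric coefficients.

Symmetric imitation leads to exchange systems like those of [9]. Local smooth solutions are known for nondegenerate parabolic systems [10] and for an entropic class of degenerate ones [11]. None of these works examines the truncation of [1], or the limit with arbitrary imitation and avoidance rates.

Section 2 introduces the model. In section 3 we prove that the Boltzmann-like equations always have a local diffusion limit (Theorem 1). Section 4 shows when the truncated equations are valid (Theorem 2) and when they fail (Theorem 3). The criterion is evaluated in section 5.

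Several techniques are borrowed. Convergence is deduced from linearized stability as in Strang [12], with energy estimates of hyperbolic-parabolic type [11, 13] and with frozen coefficients (cf. [10]). The step from linear to nonlinear instability follows Guo and Strauss, and Grenier [14]. The instability itself is analogous to Bobylev's for the Burnett equations [15], but it occurs already at Fokker-Planck order.

## 2 The Boltzmann-like equations

### 2.1 Transition rates of short range

Behaviors are points $x$ of the torus $(\mathbb R/2\pi\mathbb Z)^d$. Subpopulation $a\in\{1,\dots,A\}$ has the probability density $P_a(x,t)$. A *datum* is a smooth, strictly positive vector $P^0$ of such densities.

Let $J$ be an even probability density on $\mathbb R^d$ with finite moments of all orders and $\int z_iz_jJ\,dz=2\delta_{ij}$. An individual jumps from $x$ to $x+rz$ at the rate $r^{-2}J(z)\Theta_a(x,x+rz)\,dz$, where

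$$\Theta_a(x,y)=\nu_ae^{U_a(y)-U_a(x)}+\sum_b\big[f^1_{ab}P_b(y)+f^2_{ab}P_b(x)\big]e^{U^a(y)-U^a(x)} .$$

This is the ansatz of [1] with a common distance function of range $r\le1$. The factor $r^{-2}$ fixes the unit of time. The utilities $U_a,U^a$ are smooth. The rates of spontaneous change $\nu_a$, imitation $f^1_{ab}$ and avoidance $f^2_{ab}$ are arbitrary nonnegative numbers.

Put

$$\Delta_r\phi=r^{-2}\int J(z)\,[\phi(x+rz)-\phi(x)]\,dz,\qquad I_r(\phi,\psi)=\psi\Delta_r\phi-\phi\Delta_r\psi .$$

The balance of gain and loss gives the *Boltzmann-like equations* $\partial_tP=B_r(P)$, with

$$B_r(P)_a=\nu_aI_r(e^{-U_a}P_a,e^{U_a})+\sum_b\Big[f^1_{ab}I_r(e^{-U^a}P_a,e^{U^a}P_b)+f^2_{ab}I_r(e^{-U^a}P_aP_b,e^{U^a})\Big].\tag{1}$$

Their solution is denoted by $P^r$.

### 2.2 Two diffusion approximations

The *truncated equations* of [1] are

$$\partial_tP_a=-\sum_i\partial_i(K^r_{ai}P_a)+\frac12\sum_{i,j}\partial_i\partial_j(Q^r_{aij}P_a),\tag{2}$$

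with the coefficients

$$K^r_{ai}=\frac1r\int z_iJ\,\Theta_a(x,x+rz)\,dz,\qquad Q^r_{aij}=\int z_iz_jJ\,\Theta_a(x,x+rz)\,dz .$$

We write (2) as $\partial_tP=\tilde B_r(P)$ and call its solution $\tilde P^r$.

The *local equations* $\partial_tP=B_0(P)$ follow from (1) with $\Delta_0=\Delta$. Since $I_0(\phi,\psi)=\Delta(\phi\psi)-2\operatorname{div}(\phi\nabla\psi)$, they read

$$\partial_tP_a=-\operatorname{div}(K_aP_a)+\Delta(q_aP_a),\tag{3}$$

where

$$q_a(P)=\nu_a+\sum_b(f^1_{ab}+f^2_{ab})P_b,\qquad K_a=2\nabla\Big(\nu_aU_a+\sum_bf^1_{ab}P_b\Big)+2(q_a-\nu_a)\nabla U^a .$$

All three equations are governed by the matrices

$$M_\gamma(\rho)_{ab}=\delta_{ab}\,q_a(\rho)+\rho_a\,(f^2_{ab}-\gamma f^1_{ab}),\qquad\rho\in(0,\infty)^A,\quad\gamma\in\mathbb R .$$

The diffusion matrix of (3) is $M:=M_1$. It need not be symmetric or invertible. A matrix is called *stable* if all its eigenvalues have positive real part.

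## 3 The local Boltzmann-Fokker-Planck equations

**Theorem 1.** *For all nonnegative rates and every datum, (3) has a unique smooth positive solution $P$ on a maximal interval $[0,T^*)$, with $T^*>0$. For all $T<T^*$ and $s\ge0$, and all sufficiently small $r$,*

$$\sup_{t\le T}\|P^r(t)-P(t)\|_{H^s}\le C_{s,T}\,r^2 .$$

The exponent is optimal. For purely spontaneous changes with $\nu=1$ and constant utility, the Fourier mode $k$ decays in (3) at the rate $|k|^2$. In (1) the rate is $|k|^2-\frac{r^2}{24}\int J\,(z\cdot k)^4dz+O(r^4)$.

### 3.1 Neutral classes of subpopulations

For $b\ne a$, write $a\to b$ if $f^1_{ab}+f^2_{ab}>0$. A set of subpopulations is *closed* if no arrow leaves it. The following lemma, based on Taussky's argument [16], shows that undamped directions belong to classes that do not influence each other.

**Lemma 1.** *The nonzero eigenvalues of $M(\rho)$ have positive real part, and the eigenvalue $0$, if present, is semisimple. Its spectral projection is $\Pi=\sum_{j=1}^pR_j\ell_j$, with smooth right and left null vectors $R_j(\rho)$ and $\ell_j(\rho)$. There are disjoint closed sets $C_1,\dots,C_p$, independent of $\rho$, such that $\ell_j$ is supported in $C_j$ and $R_j$ vanishes on $C_i$ for $i\ne j$.*

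*Proof.* The matrix $Z=\operatorname{diag}(\rho)^{-1}M\operatorname{diag}(\rho)$ satisfies

$$\varepsilon_a:=Z_{aa}-\sum_{b\ne a}|Z_{ab}|=\nu_a+2f^2_{aa}\rho_a+2\sum_{b\ne a}\min(f^1_{ab},f^2_{ab})\rho_b\ge0 .$$

Gershgorin's theorem gives the location of the spectrum. Moreover, $e^{-tZ}$ is nonexpansive in the maximum norm, so $0$ is semisimple. The same holds for the diagonal blocks $Z_C$ that belong to the strongly connected components $C$ of the graph. With respect to these components, $Z$ is block triangular.

Let $Z_Cu=0$ with $u\neq0$, and let $|u_a|$ be maximal. Then

$$Z_{aa}|u_a|\le\sum_{b\in C\setminus\{a\}}|Z_{ab}||u_b|\le(Z_{aa}-\varepsilon_a)|u_a| .$$

Hence $\varepsilon_a=0$. Every arrow $a\to b$ then has $Z_{ab}\ne0$, and equality forces $b\in C$ and $u_b=-\operatorname{sign}(Z_{ab})u_a$. These properties spread through $C$. They make $C$ closed and determine $u$ up to a factor. Conversely, they imply $Z_Cu=0$, and they do not depend on $\rho$.

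Let $C_1,\dots,C_p$ be these singular components. Each contributes a simple zero eigenvalue, so the multiplicity is constant and $\Pi$ is smooth. Let $u^j$ be the right null vector $\operatorname{diag}(\rho)u$ of $M_{C_j}$, and let $\ell_j$ be its left null vector with $\ell_ju^j=1$. Extend both by zero.

Since $C_j$ is closed, $\ell_jM=0$. The vectors $R_j=\Pi u^j$ satisfy $\ell_iR_j=\delta_{ij}$. For $i\ne j$, the restriction of $R_j$ to $C_i$ is a null vector of $M_{C_i}$ annihilated by $\ell_i$, so it vanishes. ∎

### 3.2 The basic energy estimate

All constants in this section are uniform in $0\le r\le1$. We use the $L^2$ norm $\|\cdot\|$ and write $\delta u=u(x+rz)-u(x)$. For $r=0$, read $\delta u/r$ as $z\cdot\nabla u$.

The operator $\Lambda=(-\Delta_r)^{1/2}$ has symbol at most $|k|$, and $\|\Lambda u\|^2=\frac1{2r^2}\iint J|\delta u|^2$. Therefore

$$\|\Lambda u\|\le\|\nabla u\|,\qquad\|\Delta_ru\|\le\|\Lambda\nabla u\|,\qquad\|\Lambda(\beta u)\|\le C\|\beta\|_{C^1}(\|\Lambda u\|+\|u\|).$$

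For real functions $\beta,\beta'\in C^2$, the commutator

$$[\Delta_r,\beta]u=r^{-2}\int J\,\delta\beta\,\delta u\,dz+u\,\Delta_r\beta$$

is skew-adjoint, and its norm is at most $C(\|\Lambda u\|+\|u\|)$. The double commutator $[[\Delta_r,\beta],\beta']$ has the kernel $r^{-2}J\,\delta\beta\,\delta\beta'$, so it is bounded on $L^2$.

Call an operator *of first order* if it is a finite sum of terms $\beta'[\Delta_r,\beta]$ and of uniformly bounded operators, or a matrix of such sums. This class is preserved by multiplication with $C^2$ functions on either side. For a scalar $F$ in it, $F+F^*$ is bounded. Hence

$$|\langle u,Fv\rangle|+|\langle v,Fu\rangle|\le C(\|\Lambda u\|+\|u\|)\|v\|,\qquad|\langle y,Fy\rangle|\le C\|y\|^2\ \text{ for scalar }F.\tag{4}$$

Let $W$ be smooth and positive, and let $L$ be the linearization of $B_r$ at $W$. Each term of (1) has the form $\phi\,\Delta_r\psi$, where $\phi$ and $\psi$ are smooth functions times monomials in $W$, of total degree one or two. Its linearization is $\phi\Delta_r(\psi_Wv)+(\phi_Wv)\Delta_r\psi$, where the subscript denotes the derivative with respect to $W$. The matrices $\phi\psi_W$ add up to $M(W)$. Thus

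$$L=M(W)\Delta_r+F$$

with $F$ of first order. Row $a$ of $F$ involves only $v_a$ and those $v_b$ with $a\to b$.

With all matrices evaluated at $W$, define

$$S=\sum_j\ell_j^T\ell_j+S_1,\qquad S_1=\int_0^\infty(I-\Pi)^Te^{-\tau M^T}e^{-\tau M}(I-\Pi)\,d\tau .$$

Then $S$ is smooth and positive definite, and $S_1M+M^TS_1=(I-\Pi)^T(I-\Pi)$.

**Lemma 2.** *With $w=(I-\Pi)v$,*

$$\langle Sv,Lv\rangle\le-\tfrac18\|\Lambda w\|^2+C\|v\|^2,$$

*where $C$ depends on $W$ only through $\|W\|_{C^2}$ and $\min W$.*

*Proof.* Put $y_j=\ell_jv$. From $\ell_jM=0$ and $M\Delta_rv=M\Delta_rw+M[\Delta_r,\Pi]v$ we obtain

$$\langle Sv,Lv\rangle=\sum_j\langle y_j,\ell_jFv\rangle+\langle w,S_1M\Delta_rw\rangle+\langle w,F'v\rangle ,$$

with $F'$ of first order.

By Lemma 1, $\ell_jFv$ depends only on the restriction of $v$ to $C_j$, where $v=R_jy_j+w$. The operator $\ell_jFR_j$ is scalar. So (4) bounds the first and third terms by $C(\|\Lambda w\|+\|v\|)\|v\|$.

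Since $\Pi w=0$, we may replace $S_1M$ in the second term by $H=S_1M+\Pi^T\Pi$. This matrix satisfies $H+H^T\ge\frac12I$. Therefore

$$\langle w,H\Delta_rw\rangle=-\frac1{2r^2}\iint J\,\delta(H^Tw)\cdot\delta w\le-\tfrac14\|\Lambda w\|^2+C\|w\|\|\Lambda w\| .$$

Young's inequality completes the proof. ∎

### 3.3 Higher derivatives

Let $s\ge s_0:=d+5$. We treat two cases together:

- (a) $v=W$ solves $\partial_tW=B_r(W)$, and $h=0$.
- (b) $v$ solves $\partial_tv=Lv+h$.

**Lemma 3.** *The energy $E=\|v\|^2+\sum_{|\alpha|=s}\langle S\partial^\alpha v,\partial^\alpha v\rangle$, which is equivalent to $\|v\|_{H^s}^2$, satisfies*

$$dE/dt\le C\,(E+\|h\|_{H^s}^2).$$

*In case (a), $C$ depends on $\min W$ and $\|W\|_{H^{s-1}}$. In case (b), it depends on $\min W$, $\|W\|_{C^{s+2}}$ and $\|\partial_tW\|_\infty$.*

*Proof.* We first show that, for $|\alpha|=s$,

$$\partial_t\partial^\alpha v=L\partial^\alpha v+\sum_j\alpha_j(\partial_jM)\Delta_r\partial^{\alpha-e_j}v+\partial^\alpha h+\varrho_\alpha,\qquad\|\varrho_\alpha\|\le C\|v\|_{H^s}.\tag{5}$$

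Apply Leibniz' rule to $\phi\Delta_r\psi$ in case (a), and to its linearization in case (b). Apart from those in $L\partial^\alpha v$, the only terms with more than $s$ derivatives on $v$ are

$$\alpha_j\,\phi\,\Delta_r\big((\partial_j\psi_W)\partial^{\alpha-e_j}v\big)\qquad\text{and}\qquad\alpha_j(\partial_j\phi)\,\Delta_r\big(\psi_W\partial^{\alpha-e_j}v\big).$$

Up to commutators bounded by $C\|v\|_{H^s}$, these add up to the sum in (5).

For the other terms, use

$$\Delta_r\psi=\int J\int_0^1(1-\tau)(z\cdot\nabla)^2\psi(x+\tau rz)\,d\tau\,dz .$$

In case (b) the bound is then immediate. In case (a), each term is an average of products of at most two translated derivatives of $W$, with smooth coefficients. The orders are at most $s$ each and at most $s+2$ in total. The lower one is thus at most $s/2+1<s-1-d/2$, so that factor is uniformly bounded by $C\|W\|_{H^{s-1}}$. This proves (5).

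Now pair (5) with $S\partial^\alpha v$, and put $w_\alpha=(I-\Pi)\partial^\alpha v$ and $u=\partial^{\alpha-e_j}v$. Differentiating $M\Pi=0$ and using $\Pi M=0$ gives $\Pi(\partial_jM)\Pi=0$. Hence

$$\partial_jM=(I-\Pi)\,\partial_jM+\Pi(\partial_jM)(I-\Pi).$$

The first part contributes

$$|\langle S_1w_\alpha,(\partial_jM)\Delta_ru\rangle|\le C(\|\Lambda w_\alpha\|+\|w_\alpha\|)\|\Lambda u\| .$$

For the second part we use

$$\|(I-\Pi)\Delta_ru\|\le\|\Lambda\nabla((I-\Pi)u)\|+C\|u\|_{H^1}\le\sum_i\|\Lambda w_{\alpha-e_j+e_i}\|+C\|u\|_{H^1}.$$

After summation over $\alpha$, Young's inequality absorbs all terms containing $\Lambda w_\alpha$ into the dissipation of Lemma 2. The term with $\partial_tS$ and the derivative of $\|v\|^2$ are bounded by $C(E+\|h\|^2)$. ∎

### 3.4 Proof of Theorem 1

For $r>0$, (1) is an ordinary differential equation in $H^s$. Lemma 3(a) with $s=s_0$, together with $\|B_r(W)\|_\infty\le C(1+\|W\|_{C^2}^2)$, gives a time $T_0>0$ on which $P^r$ is bounded in $H^{s_0}$ and bounded away from zero. This time depends only on $\|P^0\|_{H^{s_0}}$ and $\min P^0$, not on $r$. On any interval where these two bounds hold, induction on $s$ gives uniform bounds in every $H^s$.

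Since $B_r$ is quadratic, the difference $v=P^r-P^{r'}$ satisfies case (b) with

$$W=\tfrac12(P^r+P^{r'}),\qquad h=(B_r-B_{r'})(P^{r'}).$$

Taylor's formula gives $\|(\Delta_r-\Delta)\phi\|_{H^s}\le Cr^2\|\phi\|_{H^{s+4}}$. Consequently,

$$\|P^r-P^{r'}\|_{H^s}\le C_s(r^2+r'^2).\tag{6}$$

So $P^r$ converges on $[0,T_0]$ to a smooth positive solution of (3). The same estimate with $r=r'=0$ gives uniqueness, and hence a maximal solution.

Finally, let $T<T^*$, and choose $\epsilon>0$ such that $\|P^r-P\|_{H^{s_0}}\le\epsilon$ implies $\min P^r\ge\frac12\min P$ on $[0,T]$. As long as this inequality holds, all Sobolev norms are uniformly bounded, and (6) applies with $r'=0$. For small $r$ the distance therefore never reaches $\epsilon$. ∎

### 3.5 Social force and social field

Theorem 1 justifies $K_a$ in (3) as the social force of the short range limit.

- Its imitative part $2\sum_bf^1_{ab}\nabla P_b$ pulls individuals towards frequent behaviors.
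- The force is locally a gradient, that is, it derives from a *social field*, exactly where $\nabla q_a$ and $\nabla U^a$ are parallel.
- For a single population with pure imitation, (3) reduces to $\partial_tP=-2f^1\operatorname{div}(P^2\nabla U)$. The diffusion disappears, and shocks may form at a finite time $T^*$.

## 4 The Kramers-Moyal truncation

Equation (2) evaluates the partner's density exactly, but expands the displacement. The mismatch is measured by

$$g(\xi)=|\xi|^{-2}\int J(z)\Big(\theta\sin\theta-\frac{\theta^2}2\cos\theta\Big)dz,\qquad\theta=z\cdot\xi .$$

Near the origin,

$$g(\xi)=1+\frac1{12|\xi|^2}\int J\theta^4dz+O(|\xi|^4).$$

By the Riemann-Lebesgue lemma, $g(\xi)\to0$ as $|\xi|\to\infty$. The closure of the range of $g$ is thus an interval $G=[\gamma_-,\gamma_+]$ with

$$\gamma_-\le0,\qquad\gamma_+>1\quad\text{for every kernel } J.$$

We use the norms $|v|_s=\sum_k\langle k\rangle^s|\hat v(k)|$, where $\langle k\rangle=1+|k|$. They satisfy $\|v\|_\infty\le|v|_0$. Solutions of (2) are taken in the space $X$ of functions that are continuous in $|\cdot|_0$ and have $|v|_2+|\partial_tv|_0$ integrable in time.

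**Theorem 2 (validity).** *Let $P$ solve (3) on $[0,T]$, with $T<T^*$. Suppose that $M_\gamma(P(x,t))$ is stable for all $x$, all $t\le T$ and all $\gamma\in G$. Then, for small $r$, (2) has a unique solution on $[0,T]$ with the same datum, and*

$$\sup_{t\le T}\|\tilde P^r-P^r\|_\infty\le Cr^2 .$$

For the converse we assume

$$\nu_a+f^2_{aa}+\sum_bf^1_{ab}>0\quad\text{for all }a.\tag{7}$$

Then $M_0(\rho)$ is stable, by diagonal dominance as in Lemma 1. So (2) is parabolic, and its failure is not caused by ill-posedness. Let $\mathcal U$ be the open set of data for which some $M_\gamma(P^0(x))$ with $\gamma\in G$ has an eigenvalue with negative real part.

**Theorem 3 (breakdown).** *Assume (7).*

*(i) For $P^0\in\mathcal U$ there is $\eta>0$ with the following property. For every $N$ and all small $r$, there are a datum within $r^N$ of $P^0$ in $C^N$ and a time $t_r\le C_Nr^2\log(1/r)$ such that the solutions of (1) and (2) from this datum exist on $[0,t_r]$ and satisfy*

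$$\|\tilde P^r(t_r)-P^r(t_r)\|_\infty\ge\eta/2 .$$

*(ii) For each datum in a residual subset of $\mathcal U$ (in the $C^\infty$ topology), the two solutions from this fixed datum stay a positive distance apart along a sequence $r\to0$, at times $t_r\to0$.*

For short times, Theorems 2 and 3 thus decide every case satisfying (7), except the borderline one where the smallest real part is exactly zero.

### 4.1 The linearized equations

$\tilde B_r$ is obtained from (1) by replacing $I_r$ with the bilinear operator that maps $(e^{ik\cdot x},e^{il\cdot x})$ to $b(k,l)e^{i(k+l)\cdot x}$, where

$$b(k,l)=r^{-2}\int J\Big(\theta_{k+l}\sin\theta_l-\tfrac12\theta_{k+l}^2\cos\theta_l\Big)dz,\qquad\theta_k=rz\cdot k .$$

In particular, $b(k,0)=-|k|^2$ and $b(0,l)=m(l):=|l|^2g(rl)$. The elementary bounds for sine and cosine give

$$|b|\le C(|k|+|l|)^2,\qquad\big|b-|l|^2+|k|^2\big|\le Cr^2(|k|+|l|)^4,\tag{8}$$

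and

$$\big|b+|k|^2\big|\le C\langle l\rangle^3(\langle k\rangle+r|k|^2),\qquad|b-m(l)|+|m(k+l)-m(l)|\le C\langle k\rangle^3(\langle l\rangle+r|l|^2).\tag{9}$$

By (8), $|\tilde B_r(W)|_s$ is bounded in terms of $|W|_{s+2}$, uniformly in $r$. The symmetric quadratic part $\mathcal Q$ of $\tilde B_r$ satisfies

$$|\mathcal Q(u,v)|_0\le C(|u|_0|v|_2+|u|_2|v|_0).\tag{10}$$

Call an operator $\mathcal R$ *negligible* if $|\mathcal Rv|_0\le C(|v|_1+r|v|_2)$. By (9), the commutator of the Fourier multiplier $m(D)$ with a smooth function is negligible. The same is clear for $\Delta$. It follows from (9) that the linearization of $\tilde B_r$ at a smooth $W$ is

$$\tilde L=-\mathcal A(W(x))+\text{negligible},\qquad\mathcal A(\rho)=-M_0(\rho)\Delta-\operatorname{diag}(\rho)f^1m(D).\tag{11}$$

For constant $\rho$, the symbol of $\mathcal A(\rho)$ is $|k|^2M_{g(rk)}(\rho)$.

**Lemma 4.** *Let $W$ be smooth on $[0,T]$, and let $\omega\ge0$. Suppose that the matrices*

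$$Y(\rho,\xi)=\frac{|\xi|^2M_{g(\xi)}(\rho)+\omega I}{|\xi|^2+\omega},\qquad\rho\in\operatorname{range}W,\quad\xi\ne0,$$

*lie in a compact set of stable matrices. Then, for small $r$, the problem $\partial_tv=\tilde Lv+h$ is uniquely solvable in $X$, and*

$$|v(t)|_0+\int_0^t|v|_2\,d\tau\le Ce^{\omega t/r^2}\Big(|v(0)|_0+\int_0^te^{-\omega\tau/r^2}|h|_0\,d\tau\Big).\tag{12}$$

*The constant depends on $T$, on the compact set, and on bounds for finitely many derivatives of $W$.*

*Proof.* Multiply $v$ and $h$ by $e^{-\omega t/r^2}$. Take a finite partition of unity $\chi_j$, supported in balls of radius $\vartheta$ around points $x_j$. Let $\tilde\chi_j$ be cutoffs at the same scale that equal one on these balls. Put

$$W_j=W(x_j,t)+\tilde\chi_j\,(W-W(x_j,t)).$$

After rescaling by $\vartheta$, the last term has $C^{d+1}$ norm $O(\vartheta)$. Its Fourier coefficients are therefore at most $C\vartheta^{d+1}\langle\vartheta k\rangle^{-d-1}$, and its norm $|\cdot|_0$ is at most $C\vartheta$.

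Since $\chi_jW=\chi_jW_j$ and $\mathcal A$ is affine in $\rho$, (11) shows that $v_j=\chi_jv$ satisfies

$$\partial_t\hat v_j(k)=-(|k|^2+\omega r^{-2})\,Y_{jk}\,\hat v_j(k)+\hat h_j(k),$$

$$|h_j|_0\le C\vartheta|v_j|_2+C_\vartheta(|v|_1+r|v|_2+|h|_0).$$

Here $Y_{jk}=Y(W(x_j,t),rk)$ for $k\neq0$, and $Y_{j0}=I$.

Let $S_{jk}$ solve $S_{jk}Y_{jk}+Y_{jk}^TS_{jk}=I$. By compactness, these matrices are uniformly positive definite and bounded, with bounded time derivatives. Hence

$$\mathcal E=\sum_{j,k}\big(\hat v_j(k)^*S_{jk}\hat v_j(k)\big)^{1/2}$$

is equivalent to $|v|_0$, and

$$d\mathcal E/dt\le-(c-C\vartheta)\sum_j|v_j|_2+C_\vartheta(|v|_1+r|v|_2+|h|_0).$$

Choose first $\vartheta$ and then $r$ small. Using $|v|_2\le\sum_j|v_j|_2$ and $|v|_1\le\epsilon|v|_2+C_\epsilon|v|_0$, we obtain (12) from Gronwall's inequality.

The estimate holds uniformly for $(1-\sigma)\Delta+\sigma\tilde L$, $0\le\sigma\le1$, whose matrices $(1-\sigma)I+\sigma Y$ are again stable. Solvability follows from the heat equation by the method of continuity. ∎

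### 4.2 Proof of Theorem 2

The hypothesis of Lemma 4 holds with $W=P$ and $\omega=0$. The difference $v=\tilde P^r-P$ has to solve

$$\partial_tv=\tilde Lv+\mathcal Q(v,v)+(\tilde B_r-B_0)(P),\qquad v(0)=0 .$$

By (8), the last term is $O(r^2)$ in $|\cdot|_0$. By (10) and (12), this equation defines a strict contraction of a ball of radius $Cr^2$ into its interior, for the norm $\sup|v|_0+\int|v|_2$.

The same is true on every shorter interval. Any other solution in $X$ therefore agrees with the fixed point until it leaves the ball, which by continuity it cannot do. Theorem 1 now gives the assertion. ∎

### 4.3 Proof of Theorem 3

**The fastest mode.** Let $\omega_*$ be the supremum, over $x$ and $\xi$, of the real parts of the eigenvalues of $-|\xi|^2M_{g(\xi)}(P^0(x))$. It is positive because $P^0\in\mathcal U$. By (7), these real parts are negative for large $|\xi|$. So the supremum is attained at some $x_0$ and $\xi_0\ne0$, with an eigenvalue $\lambda$ and an eigenvector $\zeta$. Lemma 4 applies to $W=P^0$ for every $\omega>\omega_*$. From now on, $\tilde L$ is the linearization at $P^0$.

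We may assume $N\ge s_0$. Put $n=2N+1$ and $\kappa(t)=r^ne^{\omega_*t/r^2}$. Define $t_r$ by $\kappa(t_r)=\eta$, where $\eta\le1$ will be fixed below. Then $t_r\le n\omega_*^{-1}r^2\log(1/r)$. We work with the norm

$$[\![v]\!]=\sup_{t\le t_r}\frac1{\kappa(t)}\Big(|v(t)|_0+\int_0^t|v|_2\,d\tau\Big).$$

Let $\partial_tu=\tilde Lu+h$, and put $\Phi(t)=|u(0)|_0+\int_0^t|h|_0\,d\tau$. Integration by parts in (12) gives two estimates:

$$\Phi\le\beta\kappa^2\ \Longrightarrow\ [\![u]\!]\le C_1\beta\eta,\qquad\qquad\Phi\le\beta\kappa\ \Longrightarrow\ [\![u]\!]\le C_N\beta r^{-1/4}.\tag{13}$$

For the first, take $\omega=\frac32\omega_*$, so that $C_1$ is independent of $N$. For the second, take $\omega=(1+\frac1{4n})\omega_*$ and use $e^{(\omega-\omega_*)t_r/r^2}\le r^{-1/4}$.

**A wave packet.** Let $k_r\in\mathbb Z^d$ be a point nearest to $\xi_0/r$, and let $\chi$ be a smooth cutoff with $\chi(0)=1$. Put

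$$\varphi=\chi\Big(\frac{x-x_0}{\sqrt r}\Big)e^{ik_r\cdot x}\zeta,\qquad v^0=r^n\operatorname{Re}\big(e^{\lambda t/r^2}\varphi\big).$$

Normalize $\max_a|\zeta_a|=1$, and choose the phase of $\zeta$ so that $v^0_a(x_0,t_r)=\eta$ for some $a$.

The coefficient $\hat\varphi(k_r+j)$ is bounded by $r^{d/2}$ times a rapidly decreasing function of $\sqrt r\,j$. Hence $|\varphi|_s\le Cr^{-s}$, and $[\![v^0]\!]\le C_0$ with $C_0$ independent of $N$ and $\eta$. Moreover,

$$|\tilde L\varphi-\lambda r^{-2}\varphi|_0\le Cr^{-3/2}.\tag{14}$$

Indeed, the negligible part of (11) contributes $O(r^{-1})$. By (9), freezing the frequency at $\xi_0/r$ costs $O(r^{-3/2})$. Freezing the coefficient at $x_0$ costs the same, because $|(P^0-P^0(x_0))\chi((x-x_0)/\sqrt r)|_0\le C\sqrt r$.

**The background.** Let $V$ be the Taylor polynomial of degree $n$ in $t$ that (2) formally assigns to $P^0$. By (8), its coefficients are bounded in every $|\cdot|_s$, uniformly in $r$. Thus

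$$|V-P^0|_2\le C_Nt,\qquad|\tilde B_r(V)-\partial_tV|_0\le C_Nt^n .$$

**The exact solution.** We seek $\tilde P^r=V+v$ with $v=v^0+u$. This requires

$$\partial_tu=\tilde Lu+\mathcal Q(v,v)+2\mathcal Q(V-P^0,v)+\big(\tilde B_r(V)-\partial_tV\big)+\big(\tilde Lv^0-\partial_tv^0\big).$$

We allow any initial value with $|u(0)|_0\le r^{n+1}$. Let $[\![u]\!]\le\frac14$.

By (10) and the first estimate in (13), the term $\mathcal Q(v,v)$ contributes at most $C_2\eta$ to the norm of the right-hand solution. Its Lipschitz constant is also at most $C_2\eta$. Here $C_2$ is independent of $N$.

To the next three terms and to $u(0)$ we apply the second estimate in (13). The values of $\beta$ are $O(t_r)$, $O(r)$, $O(\sqrt r)$ and $r$, respectively; the third follows from (14). Their contributions tend to zero with $r$, and so does the Lipschitz constant of the term containing $V-P^0$.

Fix $\eta\le1/(8C_2)$, small enough to keep $V+v$ positive. For small $r$ we obtain a contraction, and hence a solution with $[\![u]\!]\le\frac14$. It is unique as in section 4.2. It satisfies

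$$\tilde P^r_a(x_0,t_r)-P^0_a(x_0)\ge\tfrac34\eta-o(1).$$

The mean of $\varphi$ is smaller than every power of $r$. We can therefore choose a constant $u(0)$ that restores the unit masses. The resulting datum is within $r^N$ of $P^0$ in $C^N$.

In particular, this datum is uniformly bounded in $H^{s_0}$ and uniformly positive. By section 3.4, the solution of (1) from it has a uniformly bounded time derivative on $[0,T_0]$. Hence $P^r(t_r)=P^0+o(1)$, which proves (i).

**Generic data.** The number $\omega_*$ depends continuously on the datum, and $|\xi_0|$ is locally bounded. The constants $C_0,C_1,C_2$ are locally uniform by Lemma 4. So one value of $\eta$ serves a whole neighborhood $\mathcal N$ of $P^0$.

Consider the data for which the distance $\eta/2$ is reached with some $r<1/j$ at some time below $1/j$. The freedom in $u(0)$ shows that each datum constructed in (i), for small $r$, is an interior point of this set. Its interior is therefore dense in $\mathcal N$. Intersecting over $j$ gives a residual subset of $\mathcal N$, and countably many such neighborhoods cover $\mathcal U$. This proves (ii). ∎

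If $P^0$ is constant, we may take $\chi\equiv1$. The spatial mean of $|v_a^0(t_r)|$ is then $2\eta/\pi>\eta/4$, so the error in (i) is of order one in total variation as well.

## 5 Representative cases

The kernel used in [1] is $J(z)=\frac12e^{-|z|}$ with $d=1$. Its Fourier transform is $\hat J=(1+\xi^2)^{-1}$, which gives

$$g(\xi)=-\frac{\hat J'(\xi)}{\xi}+\frac12\hat J''(\xi)=\frac{1+5\xi^2}{(1+\xi^2)^3}.$$

The maximum lies at $\xi^2=1/5$, so $G=[0,125/108]$.

### 5.1 Imitative processes ($f^2=0$)

Assume (7), and let $\mu(\rho)$ be the spectral radius of the matrix $(f^1_{ab}\rho_b/q_a(\rho))$. We call $\mu$ the *imitation share*. For one population it is the fraction $f^1\rho/(\nu+f^1\rho)$ of changes that are due to imitation.

$M_\gamma$ is similar to $\operatorname{diag}(q)-\gamma f^1\operatorname{diag}(\rho)$. For $\gamma\ge0$, this matrix is stable if $\gamma\mu<1$ and has a negative eigenvalue if $\gamma\mu>1$ [17, ch. 6]. We conclude:

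- For the exponential kernel, the truncation is valid as long as $\mu<108/125$ everywhere. It generically fails if $\mu>108/125$ somewhere initially.
- Without spontaneous changes, $\mu\equiv1$. Since $\gamma_+>1$, every datum then belongs to $\mathcal U$, for every kernel, dimension and choice of utilities.

The second case has the rates of the imitation examples of [1]. Those examples are set on an interval, and we make no claim about the figures shown there.

The failure is most visible for one population with pure imitation and constant utility. Then $B_r\equiv0$, so no distribution changes at all. Nevertheless, (2) linearized at the uniform state amplifies every wave with $g(rk)>1$. For the exponential kernel, these are all wavelengths above about $8.4\,r$.

### 5.2 Avoidance processes

- If $f^1=0$, then $M_\gamma=M$. The truncation is valid whenever there is no neutral class, for instance if all $\nu_a>0$.
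- For one population with all three processes and the exponential kernel, the stability condition is $17f^1\rho<108\,(\nu+2f^2\rho)$. Avoidance therefore counteracts the instability.
- Two subpopulations that only avoid each other form a neutral class. Theorem 1 applies, whereas Theorems 2 and 3 do not.

### 5.3 Truncations of higher order

No other even order of truncation removes the linear instability. Take one population with pure imitation and constant utility, and let $T_{2p}(\theta)$ be the Taylor polynomial of degree $2p$ of $e^{-i\theta}-1$. At the uniform state $\rho$, the mode $k$ of the expansion truncated at order $2p$ grows at the rate

$$f^1\rho\,r^{-2}\int J\operatorname{Re}\big[T_{2p}(\theta)(1+e^{i\theta})\big]dz,\qquad\theta=rz\cdot k .$$

For small $\theta$, the real part equals $(-1)^{p+1}\frac{2p}{(2p+2)!}\theta^{2p+2}+O(\theta^{2p+4})$. So long waves grow if $p$ is odd. If $p$ is even, the Riemann-Lebesgue lemma shows that the integral is asymptotic to $\int J\theta^{2p}dz/(2p)!>0$ for large $|k|$. Then short waves grow.

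## 6 Summary and outlook

The formal passage from Boltzmann-like to Boltzmann-Fokker-Planck equations has been replaced by error estimates and by a criterion that is sharp up to its borderline. The equations with nonlocal Kramers-Moyal coefficients are valid when the matrices $M_\gamma$, $\gamma\in G$, are stable. When imitation dominates, they generate structure that the underlying model does not have. The local equations (3) keep the concept of a social force and achieve the error $O(r^2)$ for all rates.

Our results concern smooth positive distributions on a torus, with one jump kernel for all subpopulations. Unlike the weak convergence results of [5, 6], they do not extend beyond the time $T^*$. That continuation remains open, as do boundaries, vanishing densities and the borderline cases of the truncation.

## References

[1] D. Helbing, Physica A 196 (1993) 546; arXiv:cond-mat/9805384.

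[2] R. F. Pawula, Phys. Rev. 162 (1967) 186.

[3] G. Toscani, Commun. Math. Sci. 4 (2006) 481.

[4] N. Shigesada, K. Kawasaki and E. Teramoto, J. Theor. Biol. 79 (1979) 83.

[5] G. Galiano and J. Velasco, arXiv:2110.10636.

[6] E. S. Daus, L. Desvillettes and H. Dietert, J. Differential Equations 266 (2019) 3861.

[7] V. Bansaye, A. Moussa and F. Muñoz-Hernández, arXiv:2109.07146.

[8] P. Hirvonen, A. Jüngel and A. Pollino, arXiv:2609.09921.

[9] A. Bakhta and V. Ehrlacher, ESAIM: M2AN 52 (2018) 1385.

[10] I. Gallagher and A. Moussa, arXiv:2407.08226.

[11] P.-É. Druet, K. Hopf and A. Jüngel, arXiv:2210.17244.

[12] G. Strang, Numer. Math. 6 (1964) 37.

[13] S. Kawashima and Y. Shizuta, Tôhoku Math. J. 40 (1988) 449.

[14] Y. Guo and W. Strauss, Comm. Pure Appl. Math. 48 (1995) 861; E. Grenier, ibid. 53 (2000) 1067.

[15] A. V. Bobylev, Sov. Phys. Dokl. 27 (1982) 29.

[16] O. Taussky, Amer. Math. Monthly 56 (1949) 672.

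[17] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, 1994).
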